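# A short proof of the smoothing estimates for SDEs driven by cylindrical stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hölder, gradient and density estimates of Chen, Hao and Zhang for SDEs with multiplicative cylindrical α-stable noise and Hölder drift. They all follow from one differential inequality for the $L^1$ norm of a frequency-localized piece of the law. The proof needs no heat kernel estimates and no existence theory for the Kolmogorov equation. It also removes the restriction $\alpha>1/2$ from the smoothing and density estimates with drift. An example shows that this restriction cannot be removed from the gradient estimate.

## 1. Introduction

Let $Z^1,\dots,Z^d$ be independent symmetric $\alpha$-stable processes with Lévy measure $|z|^{-1-\alpha}dz$. Consider
$$
dX_t=\sigma(t,X_{t-})\,dZ_t+b(t,X_t)\,dt,\qquad X_s=x\in\mathbb R^d .
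$$
Throughout, $\alpha\in(0,2)$, $\beta\in[0,1]$ and $\alpha+\beta>1$. The coefficients are Borel and satisfy
$$
c_0^{-1}|\xi|\le|\sigma(t,x)\xi|\le c_0|\xi|,\qquad \|\nabla_x\sigma\|_\infty\le c_1,\qquad \|b(t,\cdot)\|_{C^\beta}\le c_2 .
$$
For $0<\kappa\le1$, $C^\kappa$ denotes the bounded $\kappa$-Hölder functions. The space $C^0$ consists of the bounded Borel functions, with the supremum norm. If $\sigma_i$ is the $i$-th column of $\sigma$, the generator is
$$
L_tf(x)=A^x_tf(x)+b(t,x)\cdot\nabla f(x),\qquad
A^x_tf(y)=\sum_{i=1}^d\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(y+z\sigma_i(t,x))-f(y)}{|z|^{1+\alpha}}\,dz .
$$

As in [CHZ], the object of study is the transition semigroup $P_{s,t}f(x)=\int f(y)\,p_{s,t}(x,dy)$ of the solution. We use only the semigroup property and the following consequence of Itô's formula:
$$
P_{s,t}f=f+\int_s^tP_{s,r}L_rf\,dr,\qquad f\in C_b^2. \tag{1}
$$
The results therefore apply to any Markov family of weak solutions.

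Write $B^\gamma=B^\gamma_{\infty,\infty}$ and
$$
\Gamma=\alpha+(\alpha\wedge\beta),\qquad \Lambda=(\alpha+\beta-1)\wedge1 .
$$

**Theorem.** *Let $0\le\gamma<\Gamma$, $-\Lambda<\eta\le\gamma$ and $T>0$. There is $C=C(d,c_0,c_1,c_2,\alpha,\beta,\gamma,\eta,T)$ such that, for $0\le s<t\le T$,*
$$
\|P_{s,t}\varphi\|_{B^\gamma}\le C(t-s)^{(\eta-\gamma)/\alpha}\|\varphi\|_{B^\eta}. \tag{2}
$$
*Moreover:*

**(A)** *Let $\varphi\in B^\eta$ for some $\eta>-\Lambda$. Then $P_{s,t}\varphi\in B^\gamma$ for all $\gamma<\Gamma$. If $b=0$ or $\alpha>1/2$, then for $0\le t_0<t_1<t$,*
$$
P_{t_0,t}\varphi=P_{t_1,t}\varphi+\int_{t_0}^{t_1}L_rP_{r,t}\varphi\,dr. \tag{3}
$$
*This holds at every point if $\beta>0$, and in the sense of distributions if $\beta=0$.*

**(B)** *If $\alpha>1/2$, then $\|\nabla P_{s,t}\varphi\|_\infty\le C(t-s)^{-1/\alpha}\|\varphi\|_\infty$.*

**(C)** *The measure $p_{s,t}(x,\cdot)$ has a density, which lies in $B^\nu_{1,1}$ for every $\nu<\Lambda$.*

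Chen, Hao and Zhang [CHZ, Theorem 1.1] state this under the additional assumption that either $b=0$ and $\beta=1$, or $\alpha>1/2$. They write (3) pointwise also for $\beta=0$, when $b$ is merely measurable. In that case the pointwise identity is false (Section 6), so it has to be read as above.

### Previous work

Kulczycki, Ryznar and Sztonyk [KRS] proved the $L^\infty\to C^\gamma$ estimate for $\gamma<\alpha<1$ and $b=0$. Debussche and Fournier [DF] obtained Besov regularity of densities for time-independent coefficients.

The only proof of the full theorem that I know is that of [CHZ]. It uses:

- weighted estimates for the dyadic blocks of time-inhomogeneous stable heat kernels;
- freezing of the coefficients along the flow of $b$;
- Jacobian estimates for the maps $x\mapsto x+\sigma(t,x)z$;
- a commutator estimate in negative Besov spaces;
- separate arguments for low and high regularity;
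- a construction of classical solutions by approximation and compactness.

The same heat kernel method gives Schauder estimates for $\alpha>1/2$ [HWW]. Recently Li and Zhao [LZ] found a short proof of the a priori Schauder estimate for all $\alpha\in(0,1)$, by a maximum principle on conic frequency blocks. Their theorem concerns additive noise and smooth solutions, and they indicate an extension to jump measures lying between two fixed stable measures. This does not cover moving jump directions $\sigma_i(t,x)$ or distributional data.

### What is new

We estimate the law of $X$ instead of solving the backward equation. On functions with spectrum in a small ball around $\xi$, the operator $A_t^x$ is almost multiplication by a negative number of size $|\xi|^\alpha$. Hence each such piece of the law decays in $L^1$, up to the error made by freezing the coefficients. This error is a bounded function integrated against a finite measure, so no regularity has to be known in advance.

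None of the six ingredients above is needed. A single computation (Proposition 3) covers all $\alpha$ and $\beta$. It gives (2) and (C) with drift also for $\alpha\le1/2$, whereas (B) fails for $\alpha\le 1/2$ and $d\ge3$ (Section 6). This answers the question in [CHZ, Remark 1.2(iii)].

Three ideas are borrowed. Subdividing dyadic blocks to handle a singular Lévy measure appears in [LZ]. Blockwise energy estimates with a mollified drift appear in [CZZ], in $L^p$ with $p>2$. Proving Hölder regularity through the dual evolution is the approach of Kiselev and Nazarov [KN]. No result of these papers is used.

### Notation

Fix a smooth radial function $\phi_0$, equal to $1$ on $\{|\xi|\le1\}$ and to $0$ on $\{|\xi|\ge2\}$. For $j\ge1$ let $\phi_j=\phi_0(2^{-j}\cdot)-\phi_0(2^{1-j}\cdot)$, and put $\Delta_j=\phi_j(D)$. The *spectrum* of a function is the support of its Fourier transform. We use Bernstein's inequality and the identification of $B^\gamma$ with a Hölder space for non-integer $\gamma>0$ [BCD, Chapter 2].

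For a finite complex measure $\mu$, let $\mu(f)=\int f\,d\mu$, and let $\|\mu\|_1$ be its total variation. Set
$$
\|f\|_{B^\gamma}=\sup_{j\ge0}2^{j\gamma}\|\Delta_jf\|_\infty,\qquad
|\mu|_\gamma=\|\mu\|_{B^{-\gamma}_{1,1}}=\sum_{j\ge0}2^{-j\gamma}\|\Delta_j\mu\|_1 .
$$
Since $\Delta_j\Delta_k=0$ for $|j-k|\ge2$,
$$
\sum_k|\mu(\Delta_kf)|\lesssim|\mu|_\gamma\|f\|_{B^\gamma}. \tag{4}
$$
We write $\langle\mu,f\rangle=\sum_k\mu(\Delta_kf)$. This equals $\mu(f)$ if $f$ is bounded and continuous, or if $f$ is bounded and $\mu$ has a density.

For $0\le\kappa<1$ let $N_\kappa(\mu)=\sup\{|\mu(f)|:\|f\|_{C^\kappa}\le1\}$. The supremum may be restricted to $f\in C_b^2$, and
$$
N_\kappa(\mu)\le\|\mu\|_1,\qquad N_\kappa(\mu)\lesssim|\mu|_\kappa . \tag{5}
$$

Finally, fix $0<\theta<\alpha\wedge1$ and put
$$
\bar\kappa=\theta\wedge\beta,\qquad \rho=\theta\wedge(\alpha+\beta-1)>0 .
$$
As $\theta\uparrow\alpha\wedge1$, we have $\alpha+\bar\kappa\to\Gamma$ and $\rho\to\Lambda$. Implicit constants depend only on $d,c_0,c_1,c_2,T$ and the exponents. We often omit the time variable in the coefficients.

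## 2. Two elementary lemmas

The operator $A^x$ multiplies $e^{i\xi\cdot y}$ by $-\psi(x,\xi)$, where
$$
\psi(x,\xi)=c_\alpha\sum_i|\sigma_i(x)\cdot\xi|^\alpha\ \ge\ c_\alpha c_0^{-\alpha}|\xi|^\alpha,\qquad c_\alpha=\int_{\mathbb R}\frac{1-\cos z}{|z|^{1+\alpha}}\,dz. \tag{6}
$$

**Lemma 1.** *Let $\lambda\ge1$, $|\xi|\le2\lambda$ and $0<\varepsilon\le2$. Suppose that $\|f\|_\infty\le1$ and that $f$ has spectrum in $\bar B(\xi,2\varepsilon\lambda)$. Then, with constants independent of $\lambda,\xi,\varepsilon$,*
$$
\|A^xf\|_\infty\lesssim\lambda^\alpha,\qquad \|A^xf-A^{x'}f\|_\infty\lesssim\lambda^\alpha|x-x'|^\theta, \tag{7}
$$
$$
\|A^xf+\psi(x,\xi)f\|_\infty\lesssim\varepsilon^\theta\lambda^\alpha . \tag{8}
$$

*Proof.* Let $0\le a\lesssim1$. Suppose that $|F(z)|\lesssim1\wedge a|z|$ on $\mathbb R$ and $|F''|\lesssim a$ on $[-1,1]$. Then
$$
\Big|\mathrm{p.v.}\!\int\frac{F(z)}{|z|^{1+\alpha}}dz\Big|\lesssim\int_0^1\frac{az^2}{z^{1+\alpha}}dz+\int_1^\infty\frac{(az)^\theta}{z^{1+\alpha}}dz\lesssim a^\theta. \tag{9}
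$$
In the definition of $A^x$, replace $z$ by $z/\lambda$. This produces the factor $\lambda^\alpha$. Put $v=\sigma_i(x)$.

For (7), let $v'=0$ or $v'=\sigma_i(x')$, and take
$$
F(z)=f(y+zv/\lambda)-f(y+zv'/\lambda).
$$
Since $\|\nabla^nf\|_\infty\lesssim\lambda^n$ for $n\le3$, (9) applies with $a=|v-v'|$.

For (8), write $f(y)=e^{i\xi\cdot y}w(y)$, so that $\|\nabla^nw\|_\infty\lesssim(\varepsilon\lambda)^n$. Then (9) applies with $a=\varepsilon$ to
$$
F(z)=f(y+zv/\lambda)-e^{iz\xi\cdot v/\lambda}f(y)=e^{i\xi\cdot(y+zv/\lambda)}\big(w(y+zv/\lambda)-w(y)\big).\qquad\square
$$

Taking $f(y)=e^{i\xi\cdot y}$ in (7) gives $|\psi(x,\xi)-\psi(x',\xi)|\lesssim\lambda^\alpha|x-x'|^\theta$.

**Lemma 2.** *Let $K=\lambda^dk(\lambda\,\cdot)$, where $k$ is a fixed Schwartz function and $\lambda\ge1$. Let $0\le\kappa\le a\le1$, and let $G$ be a Borel function with*
$$
|G(x,y)-G(x',y)|\le|x-x'|^a,\qquad |G(y,y)|\le\lambda^{-a}.
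$$
*Then $R(x)=\int K(x-y)G(x,y)\,dy$ satisfies $\|R\|_{C^\kappa}\lesssim\lambda^{\kappa-a}$.*

*Proof.* We have $|G(x,y)|\le\lambda^{-a}(2+\lambda|x-y|)$, so $|R|\lesssim\lambda^{-a}$. This also handles increments with $h=|x-x'|\ge1/\lambda$. For $h<1/\lambda$,
$$
\begin{aligned}
|R(x)-R(x')|&\le\int|K(x-y)-K(x'-y)|\,|G(x,y)|\,dy+\|K\|_1h^a\\
&\lesssim\lambda^{1-a}h+h^a\lesssim\lambda^{\kappa-a}h^\kappa.\qquad\square
\end{aligned}
$$

## 3. Decay of a dyadic block of the law

Let $\mu_s$ be a finite complex measure, and let
$$
\mu_t=\mu_sP_{s,t}=\int p_{s,t}(x,\cdot)\,\mu_s(dx).
$$
Then $\|\mu_t\|_1\le\|\mu_s\|_1$, and by (1),
$$
\mu_t(f)=\mu_s(f)+\int_s^t\mu_r(L_rf)\,dr,\qquad f\in C_b^2. \tag{10}
$$
In particular, $t\mapsto N_\kappa(\mu_t)$ is bounded and lower semicontinuous.

**Proposition 3.** *There is $c>0$ such that, for $0\le\kappa\le\bar\kappa$, $j\ge0$, $\lambda=2^j$ and $s\le t\le T$,*
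$$
\|\Delta_j\mu_t\|_1\lesssim e^{-c\lambda^\alpha(t-s)}\|\Delta_j\mu_s\|_1+\lambda^{\alpha+\kappa-\rho}\int_s^te^{-c\lambda^\alpha(t-r)}N_\kappa(\mu_r)\,dr. \tag{11}
$$

*Proof.* **Localization.** Let $j\ge1$. Let $\varepsilon>0$ be a small constant, chosen below independently of $j$. Take finitely many functions $\omega_n\in C_c^\infty(B(\xi_n,\varepsilon))$, with $\frac12\le|\xi_n|\le2$, whose sum is $1$ on $\{\frac12\le|\xi|\le2\}$.

Fix $n$. Put $\xi=\lambda\xi_n$ and $\psi(x)=\psi(x,\xi)$. Let $K$ be the convolution kernel of $\omega_n(D/\lambda)\Delta_j$, and set
$$
m_t(y)=\int K(x-y)\,\mu_t(dx).
$$
Thus $m_t=\omega_n(-D/\lambda)\Delta_j\mu_t$. These pieces add up to $\Delta_j\mu_t$, and $\|m_s\|_1\lesssim\|\Delta_j\mu_s\|_1$. It therefore suffices to prove that $\|m_t\|_1$ is absolutely continuous and that, for almost every $t$,
$$
\frac d{dt}\|m_t\|_1\le(C-c\lambda^\alpha)\|m_t\|_1+C\lambda^{\alpha+\kappa-\rho}N_\kappa(\mu_t). \tag{12}
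$$

**Differentiation.** By (10), $t\mapsto m_t(y)$ is Lipschitz, with derivative
$$
\int(A^xK+b(x)\cdot\nabla K)(x-y)\,\mu_t(dx).
$$
The $L^1(dy)$ norm of this derivative is at most $C\|K\|_{W^{2,1}}\|\mu_s\|_1$. Let $g=\overline{m_t}/|m_t|$, with $g=0$ where $m_t=0$. By the chain rule and Fubini's theorem, $\|m_t\|_1$ is Lipschitz in $t$ and
$$
\frac d{dt}\|m_t\|_1=\operatorname{Re}\int g\,\partial_tm_t\,dy=\operatorname{Re}\,\mu_t\big(L_t(K*g)\big)\quad\text{for a.e. }t. \tag{13}
$$

**Freezing.** Put $\tilde g=\phi_0\big((D-\xi)/(\varepsilon\lambda)\big)g$. Then $K*\tilde g=K*g$. Also, $\tilde g$ has spectrum in $\bar B(\xi,2\varepsilon\lambda)$, and $\|\tilde g\|_\infty\lesssim1$ uniformly in $\varepsilon$. Define
$$
H(x,y)=\big(A^x+\psi(x)\big)\tilde g(y)-\psi(x)g(y).
$$
Since $A^x$ commutes with convolutions, $A^x(K*g)(x)=\int K(x-y)H(x,y)\,dy$.

Let $b_\lambda$ be a mollification of $b$ at scale $1/\lambda$, so that $|b-b_\lambda|\lesssim\lambda^{-\beta}$ and $|\nabla b_\lambda|\lesssim\lambda^{1-\beta}$. Then
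$$
L_t(K*g)(x)=\int K(x-y)H(y,y)\,dy+\int\nabla K(x-y)\cdot b_\lambda(y)g(y)\,dy+R(x), \tag{14}
$$
where
$$
R(x)=\int K(x-y)\big(H(x,y)-H(y,y)\big)dy+\int\nabla K(x-y)\cdot\big(b(x)-b_\lambda(y)\big)g(y)\,dy .
$$
By (7), $|H(x,y)-H(x',y)|\lesssim\lambda^\alpha|x-x'|^\theta$. Apply Lemma 2 to $K$ with $a=\theta$, and to $\lambda^{-1}\nabla K$ with $a=\beta$. This gives
$$
\|R\|_{C^\kappa}\le C_\varepsilon\big(\lambda^{\alpha+\kappa-\theta}+\lambda^{1+\kappa-\beta}\big)\le 2C_\varepsilon\lambda^{\alpha+\kappa-\rho}. \tag{15}
$$

**Damping.** Inserting (14) into (13), we obtain
$$
\frac d{dt}\|m_t\|_1=\operatorname{Re}\int m_t(y)H(y,y)\,dy-\int b_\lambda\cdot\operatorname{Re}(g\nabla m_t)\,dy+\operatorname{Re}\mu_t(R).
$$
We bound the three terms in turn.

Since $gm_t=|m_t|$, (8) and (6) bound the first term by
$$
\big(C\varepsilon^\theta-c_\alpha(2c_0)^{-\alpha}\big)\lambda^\alpha\|m_t\|_1,
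$$
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so small that the bracket is negative, and call the bracket $-2c$.

Since $m_t\in W^{1,1}$ and $\operatorname{Re}(g\nabla m_t)=\nabla|m_t|$ almost everywhere, the second term equals
$$
\int(\operatorname{div}b_\lambda)|m_t|\,dy\le C\lambda^{1-\beta}\|m_t\|_1\le(c\lambda^\alpha+C')\|m_t\|_1 .
$$
The last inequality uses $1-\beta<\alpha$.

The third term is at most $\|R\|_{C^\kappa}N_\kappa(\mu_t)$. Together with (15), this proves (12).

For $j=0$, run the same computation with $K$ the kernel of $\Delta_0$, $\xi=0$ and $\varepsilon=2$. The first term is then at most $C\|m_t\|_1$, which is enough for (12) because $\lambda=1$. $\square$

## 4. Summing the blocks

We recall the singular Gronwall inequality. Let $f\ge0$ be bounded and measurable on $(0,T]$, and let $a,a'\in[0,1)$. Then
$$
f(t)\le Mt^{-a'}+C\int_0^t(t-r)^{-a}f(r)\,dr\ \text{ for all }t\quad\Longrightarrow\quad f(t)\lesssim Mt^{-a'}. \tag{16}
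$$
To see this, let $Y=\sup_t t^{a'}e^{-\ell t}f(t)$. The bound $e^{-\ell(t-r)}\le(\ell(t-r))^{-(1-a)/2}$ gives $Y\le M+C'\ell^{-(1-a)/2}Y$. Now take $\ell$ large.

**Proposition 4.** *If $0\le\gamma<\Gamma$ and $-\Lambda<\eta\le\gamma$, then*
$$
|\mu_t|_\eta\lesssim(t-s)^{(\eta-\gamma)/\alpha}|\mu_s|_\gamma,\qquad 0\le s<t\le T. \tag{17}
$$

*Proof.* Take $s=0$ to simplify notation. Choose $\theta$ so that $\gamma<\alpha+\bar\kappa$ and $\eta>-\rho$. Suppose first that some $\kappa\in[0,\bar\kappa]$ satisfies
$$
\kappa\le\gamma<\kappa+\alpha,\qquad \eta>\kappa-\rho. \tag{18}
$$
Then we can choose $a\in[0,1)$ with
$$
\alpha+\kappa-\eta-\rho<\alpha a\le\alpha+\kappa-\eta .
$$
Multiply (11) by $\lambda^{-\eta}$. Use $e^{-cx}\lesssim x^{-(\gamma-\eta)/\alpha}$ in the first term and $e^{-cx}\lesssim x^{-a}$ in the second. The lower bound on $a$ makes the resulting geometric series in $j$ converge, so
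$$
|\mu_t|_\eta\lesssim t^{(\eta-\gamma)/\alpha}|\mu_0|_\gamma+\int_0^t(t-r)^{-a}N_\kappa(\mu_r)\,dr. \tag{19}
$$
This holds in particular with $\kappa$ in place of $\eta$, for a corresponding $a$. Hence (5) and (16) give
$$
N_\kappa(\mu_r)\lesssim r^{(\kappa-\gamma)/\alpha}|\mu_0|_\gamma .
$$
The integral in (19) is therefore at most $Ct^{1-a+(\kappa-\gamma)/\alpha}|\mu_0|_\gamma$. The upper bound on $a$ now gives (17).

If $\gamma<\alpha$, then (18) holds with $\kappa=0$. If $\gamma\ge\alpha$ and $\eta\ge\bar\kappa$, it holds with $\kappa=\bar\kappa$. In the remaining case $\eta<\bar\kappa<\alpha\le\gamma$, we combine these two cases:
$$
|\mu_t|_\eta\lesssim t^{(\eta-\bar\kappa)/\alpha}|\mu_{t/2}|_{\bar\kappa}\lesssim t^{(\eta-\gamma)/\alpha}|\mu_0|_\gamma.\qquad\square
$$

## 5. Proof of the theorem

**Proof of (C).** For $\gamma>0$ we have $|\delta_x|_\gamma\lesssim1$ and
$$
|\delta_x-\delta_{x'}|_\gamma\lesssim\sum_j2^{-j\gamma}\big(1\wedge2^j|x-x'|\big)\longrightarrow0\quad\text{as }x'\to x.
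$$
By (17), the map $x\mapsto p_{s,t}(x,\cdot)$ is bounded and continuous in $B^{-\eta}_{1,1}$ for every $\eta>-\Lambda$. For $\eta<0$ this space is contained in $L^1$, which proves (C).

**Proof of (2).** For $\varphi\in B^\eta$, put $P_{s,t}\varphi(x)=\langle p_{s,t}(x,\cdot),\varphi\rangle$. By the preceding paragraph, this is a bounded continuous function, and it agrees with the original definition when $\varphi$ is bounded and Borel. By (4), the series $\sum_kP_{s,t}\Delta_k\varphi$ converges to it boundedly and pointwise.

Let $h_j$ be the kernel of $\Delta_j$, and take $\mu_s(dy)=h_j(x-y)\,dy$. Then $|\mu_s|_\gamma\lesssim2^{-j\gamma}$. By (4) and (17),
$$
|\Delta_jP_{s,t}\varphi(x)|=|\langle\mu_t,\varphi\rangle|\lesssim2^{-j\gamma}(t-s)^{(\eta-\gamma)/\alpha}\|\varphi\|_{B^\eta}.
$$
This is (2).

**Proof of (B).** If $\alpha>1/2$, then $\Gamma>1$. Fix $\gamma\in(1,\Gamma)$ and put $\tau=(t-s)^{1/\alpha}$. Combining $\|P_{s,t}\varphi\|_\infty\le\|\varphi\|_\infty$ with (2) for $\eta=0$ gives
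$$
\|\nabla P_{s,t}\varphi\|_\infty\lesssim\sum_j2^j\min\{1,(2^j\tau)^{-\gamma}\}\|\varphi\|_\infty\lesssim\tau^{-1}\|\varphi\|_\infty .
$$

**Proof of (A).** Let $u_r=P_{r,t}\varphi$ for $r\in[t_0,t_1]$. By (2), $u_r$ is bounded in $B^\gamma$ for every $\gamma<\Gamma$. The semigroup property, applied to $\Delta_k\varphi$ and summed, gives $u_r=P_{r,r'}u_{r'}$ for $r\le r'$. By (1),
$$
\|(P_{r,r'}-I)\Delta_kf\|_\infty\lesssim\min\{1,4^k(r'-r)\}\|\Delta_kf\|_\infty. \tag{20}
$$
Summing (20) with $f=u_{r'}$ shows that $r\mapsto u_r$ is continuous in the supremum norm. By interpolation, it is continuous in every $B^\gamma$ with $\gamma<\Gamma$.

*The case $\beta>0$.* Choose $\gamma\in(\alpha,\Gamma)$, with $\gamma>1$ unless $b=0$. By (7), the operators $L_r=\sum_kL_r\Delta_k$ are uniformly bounded from $B^\gamma$ to the bounded continuous functions. Hence (1) extends to $f\in B^\gamma$.

Take a partition of $[t_0,t_1]$, and let $[r^-,r^+)$ be the interval containing $r$. Apply (1) to $u_{r^+}$ on each interval and add:
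$$
u_{t_0}-u_{t_1}=\int_{t_0}^{t_1}P_{r^-,r}L_ru_{r^+}\,dr. \tag{21}
$$
As the mesh tends to zero, $L_ru_{r^+}\to L_ru_r$ uniformly, and $p_{r^-,r}(x,\cdot)\to\delta_x$ weakly by (1). Dominated convergence gives (3) at every $x$.

*The case $\beta=0$.* Now $\Gamma=\alpha>1$. Fix $0<\nu<\rho$ and $\gamma\in(\alpha-\nu,\alpha)$, so that $\gamma>1$. We first check that $L_r=\sum_kL_r\Delta_k$ is uniformly bounded from $B^\gamma$ to $B^{-\nu}$. This gives the distributional meaning of (3).

The claim is clear for the drift. For the jump part, put $f_k=\Delta_kf$ and $w(x)=A^xf_k(x)$, and let $K$ be the kernel of $\sum_{|j-k|\le1}\Delta_j$. By (7), $\|K*w\|_{B^{-\nu}}\lesssim2^{k(\alpha-\nu)}\|f_k\|_\infty$ and
$$
|w(x)-K*w(x)|=\Big|\int K(x-y)(A^x-A^y)f_k(y)\,dy\Big|\lesssim2^{k(\alpha-\theta)}\|f_k\|_\infty .
$$
Both bounds are summable in $k$ for $f\in B^\gamma$, which proves the claim.

Next let $\zeta$ be a Schwartz function, viewed as a measure. By (11) with $\kappa=0$,
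$$
\|\Delta_j(\zeta P_{r^-,r})\|_1\lesssim\|\Delta_j\zeta\|_1+2^{-j\rho}\|\zeta\|_1 .
$$
By (20) and duality, $\|\Delta_j(\zeta P_{r^-,r}-\zeta)\|_1\to0$ for each $j$ as the mesh tends to zero. Thus $\zeta P_{r^-,r}$ is bounded and tends to $\zeta$ in the norm $|\cdot|_{-\nu}$.

By (4), identity (1) tested against $\zeta$ therefore extends to $f\in B^\gamma$. As in (21), we obtain
$$
\langle\zeta,u_{t_0}-u_{t_1}\rangle=\int_{t_0}^{t_1}\langle\zeta P_{r^-,r},L_ru_{r^+}\rangle\,dr\longrightarrow\int_{t_0}^{t_1}\langle\zeta,L_ru_r\rangle\,dr .
$$
This completes the proof of the theorem. $\square$

## 6. Two examples

Neither example is needed for the proof.

**The gradient estimate fails for $\alpha\le1/2$.** Let $d\ge3$, $b=0$ and
$$
\sigma(x)=I+q(x_1)e_3e_2^{\top},\qquad q(h)=(h\vee0)\wedge1,\qquad\varphi(x)=\cos x_3 .
$$
The matrix $\sigma$ is Lipschitz and uniformly nondegenerate. The solution started from $he_1$ satisfies $X^3_1=Z^3_1+\int_0^1q(h+Z^1_{r-})\,dZ^2_r$. Put $V=q^\alpha$. Conditioning on $Z^1$ gives
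$$
u(h):=P_{0,1}\varphi(he_1)=e^{-c_\alpha}\,\mathbb E\exp\Big(-c_\alpha\int_0^1V(h+Z^1_r)\,dr\Big).
$$
Since $V$ is nondecreasing and $0\le V\le1$, for $h>0$ we have
$$
u(0)-u(h)\ge c_\alpha e^{-2c_\alpha}\int_0^1\mathbb E\big[V(h+Z_r^1)-V(Z_r^1)\big]dr .
$$
By Fatou's lemma and scaling,
$$
\liminf_{h\downarrow0}\frac{u(0)-u(h)}h\gtrsim\int_0^1\mathbb E\big[(Z^1_r)^{\alpha-1};\,0<Z^1_r<r^{1/\alpha}\big]dr\gtrsim\int_0^1r^{1-1/\alpha}\,dr=\infty .
$$
So $P_{0,1}\varphi$ is not Lipschitz, although $\varphi$ is smooth and bounded.

**For $\beta=0$, equation (3) need not hold at every point.** Let $\alpha>1$ and $\sigma=I$. The process $x+Z_t-Z_s$ spends zero time at the origin. It therefore solves the SDE both for $b=0$ and for $b=e_1\mathbf 1_{\{0\}}$. If (3) held at $x=0$ for both drifts, then $\int_{t_0}^{t_1}\partial_1P_{r,t}\varphi(0)\,dr$ would vanish. For $\varphi(x)=\sin x_1$, however, the integrand is $e^{-c_\alpha(t-r)}>0$.
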